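# A Short Proof of Convergence to the Pseudo-True Value in Mis-Specified Fractionally Integrated Models

Claude

*Autonomous unpublished manuscript*

**Abstract**

The convergence theorem of Martin, Nadarajah and Poskitt states that, when the short run dynamics of a fractional model are mis-specified, the frequency domain maximum likelihood, Whittle, time domain maximum likelihood and conditional sum of squares estimators have the same almost sure limit. We give a short proof that covers long memory, short memory and antipersistence at once. A matrix inequality orders the criterion functions, and one application of the ergodic theorem controls the periodogram at all low frequencies. The parameter space is not partitioned, and no uniform law of large numbers is needed. The proof also removes the martingale difference assumption and includes the exact Whittle estimator. We show by example that the accompanying assertion of a common limiting distribution is false in general.

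*Keywords*: Antipersistence, ergodic theorem, long memory, pseudo-true parameter, strong consistency.

*MSC2020 subject classifications*: Primary 62M10, 62M15; Secondary 62F12

*JEL classifications*: C13, C22

## 1 Introduction

Let $\{y_t\}$ be a stationary ergodic process whose spectral density is of order $|\lambda|^{-2d_0}$ at the origin. Suppose that a model with fractional index $d$ and incorrect short run dynamics is fitted to $y_1,\dots,y_n$. Estimation in incorrect models for long memory series was studied by Yajima (1992), and by Chen and Deo (2006), who treated the frequency domain maximum likelihood (FML) estimator for Gaussian data. Martin, Nadarajah and Poskitt (2020), hereafter MNP, allow both indices to range over $(-0.5,0.5)$. Their Theorem 1 states that the FML, Whittle, time domain maximum likelihood (TML) and conditional sum of squares (CSS) estimators converge almost surely to one pseudo-true value.[^1]

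We know of no other proof in this generality. For correctly specified models see Hannan (1973), Fox and Taqqu (1986) and Dahlhaus (1989). Gaussian TML with antipersistence is covered by Lieberman, Rosemarin and Rousseau (2012) and Takabatake, Yu and Zhang (2025), and CSS by Hualde and Robinson (2011) and Bardet and Tchabo Mbienkeu (2023).

There are two difficulties. The limiting criterion is infinite when $d_0-d\ge0.5$, and the reciprocal of the model spectrum is unbounded when $d<0$. MNP split the parameter space into three regions and study the FML criterion on each. They then approximate each of the other criteria by it, uniformly in the parameter. This involves a uniform form of Szegő's determinant theorem, adaptations of short memory approximations to quadratic forms, and a Borel–Cantelli argument for a Hankel remainder.

Our first and main purpose is to prove their theorem without these steps. As in Hannan (1973), and in MNP's own treatment of FML, consistency requires only a lower bound along convergent parameter sequences and an upper bound at one point. One-sided bounds pass through inequalities, and the TML, CSS and exact Whittle quadratic forms are ordered for every sample. We therefore bound the smallest from below, by completing a square, and the largest from above, by an estimate of the periodogram mass near zero. The same estimate handles FML, and CSS needs no separate analysis.

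Secondly, we examine Theorem 3 of MNP, which asserts that the four estimators also share a limiting distribution. That statement cannot be proved as it stands: it fails for a Gaussian process of the type used in their simulations.

Section 2 sets out the problem and the convergence results. Section 3 presents the counterexample, and Section 4 contains some closing remarks. The proof of convergence is given in full in Appendix A. Appendix B, on which that proof does not depend, verifies the counterexample.

[^1]: Statements and numbering refer to the version of arXiv:1407.1347 dated September 18, 2018.

## 2 Estimation Under Mis-specification

Write $\omega(\lambda)=|1-e^{i\lambda}|$. The fitted spectral density is $\sigma^2f_\eta/2\pi$, where

$$f_\eta(\lambda)=g_1(\beta,\lambda)\,\omega(\lambda)^{-2d},\qquad \eta=(d,\beta)\in\mathbb E_\delta=[-0.5+\delta,\,0.5-\delta]\times\mathbb B,$$

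$0<\delta<0.5$ and $\mathbb B\subset\mathbb R^l$ is compact. As in MNP, the mean is known and is taken to be zero. The letter $C$ denotes a finite constant that may change from line to line. We assume the following.

**(C.1)** The process $\{y_t\}$ is strictly stationary and ergodic, with mean zero, autocovariances $\gamma(k)$ and spectral density $\sigma_0^2f_0/2\pi$, where $f_0(\lambda)\le C|\lambda|^{-2d_0}$ and $|d_0|<0.5$.

**(C.2)** The function $g_1$ is even in $\lambda$, continuous on $\mathbb B\times(0,\pi]$, bounded, and bounded away from zero. Also $\int_0^\pi\log g_1(\beta,\lambda)\,d\lambda=0$ for each $\beta$.

**(C.3)** The function
$$Q(\eta)=\frac{\sigma_0^2}{2\pi}\int_0^\pi\frac{f_0(\lambda)}{f_\eta(\lambda)}\,d\lambda\in[0,\infty]$$
has a unique minimiser $\eta_1=(d_1,\beta_1)$ on $\mathbb E_\delta$, and $d_0-d_1<0.5$.

These conditions follow from the hypotheses of MNP's Theorem 1. Only the joint continuity of $g_1$ needs comment, since they assume continuity of $\partial g_1/\partial\lambda$ for $\lambda\neq0$. Let $\beta_k\to\beta$, and pass to a subsequence on which $g_1(\beta_k,\pi)-g_1(\beta,\pi)\to c$. Integrating the derivative gives $g_1(\beta_k,\cdot)\to g_1(\beta,\cdot)+c$ locally uniformly on $(0,\pi]$. Bounded convergence gives $\int_0^\pi\log\{g_1(\beta,\lambda)+c\}\,d\lambda=0$, so $c=0$, as required.

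Since $\int_0^\pi\log\omega\,d\lambda=0$, condition (C.2) implies that

$$\int_0^\pi\log f_\eta(\lambda)\,d\lambda=0.\tag{1}$$

### 2.1 Frequency domain estimators

Let $I(\lambda)=(2\pi n)^{-1}|\sum_{t=1}^ny_te^{it\lambda}|^2$ and $\lambda_j=2\pi j/n$. Define measures on $[0,\pi]$ by

$$dF=\frac{\sigma_0^2}{\pi}f_0(\lambda)\,d\lambda,\qquad dF_n=2I(\lambda)\,d\lambda,$$

and let $\widetilde F_n$ place mass $4\pi I(\lambda_j)/n$ at $\lambda_j$ for $1\le j\le\lfloor n/2\rfloor$. Put $G(\eta)=\int f_\eta^{-1}dF=2Q(\eta)$.

After $\sigma^2$ is concentrated out, the FML and Whittle criteria of MNP are increasing functions of

$$G_n^{(1)}(\eta)=\int\frac{d\widetilde F_n}{f_\eta}\qquad\text{and}\qquad G_n^{(2)}(\eta)=e^{\ell_n(\eta)}G_n^{(1)}(\eta)$$

respectively, where $\ell_n(\eta)=(2/n)\sum_{j=1}^{\lfloor n/2\rfloor}\log f_\eta(\lambda_j)$. The exact Whittle estimator, which MNP number fifth and study only numerically, minimises

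$$G_n^{(5)}(\eta)=\int\frac{dF_n}{f_\eta}.$$

### 2.2 Time domain estimators

Let $Y=(y_1,\dots,y_n)^\top$, and let $\Sigma_\eta$ be the $n\times n$ matrix with entries $(2\pi)^{-1}\int_{-\pi}^\pi f_\eta(\lambda)e^{i(s-t)\lambda}d\lambda$. The TML estimator minimises

$$G_n^{(3)}(\eta)=(\det\Sigma_\eta)^{1/n}\,V_n(\eta),\qquad V_n(\eta)=n^{-1}Y^\top\Sigma_\eta^{-1}Y.$$

The autoregressive operator of the model is

$$\tau(z)=\sum_{k\ge0}\tau_kz^k=(1-z)^d\alpha(z),\qquad \alpha(z)=\exp\Big\{-\sum_{k\ge1}\frac{z^k}{\pi}\int_0^\pi\cos(k\lambda)\log g_1(\beta,\lambda)\,d\lambda\Big\}.$$

Here $-2\log|\alpha|$ is the Poisson integral of $\log g_1$, so $\alpha$ and $1/\alpha$ are bounded in the unit disc. Thus $\tau$ and $1/\tau$ have square summable coefficients, $\tau_0=1$, and $|\tau(e^{i\lambda})|^2=1/f_\eta(\lambda)$ almost everywhere. The CSS estimator minimises

$$G_n^{(4)}(\eta)=\frac1n\sum_{t=1}^ne_t^2,\qquad e_t=\sum_{k=0}^{t-1}\tau_ky_{t-k}.$$

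### 2.3 Convergence properties

Conditions (C.1) and (C.2) are in force throughout this section. The first lemma is deterministic. The inequality between its outer terms is a familiar fact about Toeplitz matrices (cf. Shaman, 1976).

**Lemma 1** *For all $n$ and $\eta$, we have $\det\Sigma_\eta\ge1$ and $V_n(\eta)\le G_n^{(4)}(\eta)\le G_n^{(5)}(\eta)$.*

The second lemma is essentially Lemma 1 of Hannan (1973).

**Lemma 2** *With probability one, $\max_{t\le n}|y_t|=o(n^{1/2})$, and both $F_n$ and $\widetilde F_n$ converge weakly to $F$.*

Weak convergence does not control the integral of $1/f_\eta$ when $d<0$. The next lemma supplies what is missing.

**Lemma 3** *Let $0<\kappa<\min(1,1-2d_0)$. There is an almost surely finite random variable $K$ such that*
$$F_n([0,x])+\widetilde F_n([0,x])\le Kx^\kappa\qquad\text{for all }n\ge1,\ 0<x\le\pi.$$

Its proof combines two known devices. One is the dyadic maximal inequality for partial sums (Móricz, 1976; Wu, 2007). The other is the use of moving sums to bound a trigonometric polynomial near the origin (Gallagher, 1970). Both are derived in Appendix A in the form needed.

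**Proposition 1** *With probability one, the following hold for $i=1,\dots,5$.*

*(a) If $\eta_n\to\eta$ in $\mathbb E_\delta$, then $\liminf_nG_n^{(i)}(\eta_n)\ge G(\eta)$.*

*(b) If $\eta\in\mathbb E_\delta$ and $d_0-d<0.5$, then $\limsup_nG_n^{(i)}(\eta)\le G(\eta)$.*

Part (a) permits $G(\eta)=\infty$, so the region $d_0-d\ge0.5$ needs no separate argument. We obtain the following result, which contains Theorem 1 of MNP.

**Theorem 1** *Assume (C.1)–(C.3), and let $\widehat\eta^{(i)}$ be any minimiser of $G_n^{(i)}$ over $\mathbb E_\delta$. Then, almost surely, $\widehat\eta^{(i)}\to\eta_1$ and $\|\widehat\eta^{(i)}-\widehat\eta^{(j)}\|\to0$ for all $i,j=1,\dots,5$.*

## 3 Asymptotic Distributions

Let $d^*=d_0-d_1$. Case 1 of MNP's Theorem 3 concerns $d^*>0.25$. It asserts that the four estimators have the same limit law after deterministic centring and multiplication by $n^{1-2d^*}/\log n$. However, FML is unchanged when the sample mean $\bar y$ is subtracted from the data, whereas CSS is not. Under strong dependence this subtraction alters the limit law of the sample variance (Hosking, 1996), and the estimators inherit that effect.

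**Theorem 2** *Let $y_t=(1-L)^{-1/3}(1+\theta_0L)\varepsilon_t$, where $L$ is the lag operator and the $\varepsilon_t$ are independent $N(0,1)$. Fit the model $f_d=\omega^{-2d}$ with $\delta<1/6$. There is a $\theta_0\in(-1,0)$ for which $d_1=0$, so that $d^*=1/3$. For this $\theta_0$ put*
$$r_n=\frac{n^{1/3}}{\log n},\qquad b=G''(0)>0,\qquad U_n=n^{-2/3}\sum_{t=1}^n\{y_t^2-\gamma(0)\}.$$
*Then, as $n\to\infty$ through the odd integers,*
$$r_n\widehat d^{(4)}=\frac2b\,U_n+o_p(1),\qquad r_n\widehat d^{(1)}=\frac2b\,\big(U_n-n^{1/3}\bar y^2\big)+o_p(1),\tag{2}$$
*and $r_n(\widehat d^{(4)}-\widehat d^{(1)})$ converges in law to a positive multiple of $\chi^2_1$. There are no constants $m_n,m_n'$ for which $r_n(\widehat d^{(4)}-m_n)$ and $r_n(\widehat d^{(1)}-m_n')$ converge to the same law.*

This pair of process and model has the form of MNP's Example 1 and satisfies the hypotheses of their Theorem 3. The result does not conflict with Chen and Deo (2006), whose limit theorems concern FML.

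## 4 Discussion

The proof of Theorem 1 rests on the ergodic theorem, Kolmogorov's prediction formula and elementary Fourier analysis. The only quantitative information it uses about the process is a bound on the variance of its partial sums. In particular, it applies to nonlinear and conditionally heteroscedastic processes that satisfy (C.1).

Two questions are left aside. First, Theorem 2 concerns only $d^*>0.25$. We neither use nor reprove Cases 2 and 3 of MNP's Theorem 3, where $d^*\le0.25$. Second, the limit laws of the time domain estimators for general $d^*>0.25$ need a separate derivation. Equation (2) suggests that the gap between time and frequency domain estimators in MNP's simulations is not solely a small sample effect.

## A Proofs

### A.1 Proof of Lemma 1

Let $T$ be the lower triangular Toeplitz matrix with first column $(\tau_0,\dots,\tau_{n-1})^\top$. Then $\det T=1$ and $nG_n^{(4)}=\|TY\|^2$. Write $1/\tau(z)=\sum_k\psi_kz^k$, and let $\{u_t\}$ be white noise with unit variance. The variables $\sum_{k\ge0}\psi_ku_{t-k}$, $1\le t\le n$, have covariance matrix $\Sigma_\eta$. As a vector they equal $T^{-1}(u_1,\dots,u_n)^\top$ plus an uncorrelated term formed from $u_0,u_{-1},\dots$. Hence $\Sigma_\eta\ge(T^\top T)^{-1}$ in the positive semidefinite order. Taking determinants gives $\det\Sigma_\eta\ge1$, and taking inverses gives $V_n\le G_n^{(4)}$.

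The residuals $e_1,\dots,e_n$ are the coefficients of $z,\dots,z^n$ in $\tau(z)\sum_{t=1}^ny_tz^t$. By Parseval's identity the squares of all the coefficients sum to $nG_n^{(5)}$. ∎

### A.2 Proof of Lemma 2

By the ergodic theorem, almost surely $c_n(k)=n^{-1}\sum_{t=1}^{n-k}y_ty_{t+k}\to\gamma(k)$ for every $k\ge0$. The case $k=0$ gives $y_n^2/n\to0$, and hence $\max_{t\le n}|y_t|=o(n^{1/2})$. In particular $c_n(n-k)\to0$ for fixed $k$.

Let $F_n^\circ$ be the sum of the point masses $2\pi I(\lambda_j)/n$ at $|\lambda_j|$, $-n/2<j\le n/2$. For $0\le k<n$,

$$\int\cos(k\lambda)\,dF_n=c_n(k),\qquad\int\cos(k\lambda)\,dF_n^\circ=c_n(k)+c_n(n-k).$$

Both tend to $\gamma(k)=\int\cos(k\lambda)\,dF$. Cosine polynomials are dense in $C[0,\pi]$, so $F_n$ and $F_n^\circ$ converge weakly to $F$. Since $F$ has no atoms, $F_n^\circ(\{0,\pi\})\to0$. Finally, $\widetilde F_n$ is obtained from $F_n^\circ$ by deleting the mass at $0$ and doubling any mass at $\pi$. ∎

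### A.3 Proof of Lemma 3

Put $H=1-\kappa/2$, and choose $h$ with $\max(0.5,\,0.5+d_0)<h<H$. Let

$$S_m=y_1+\dots+y_m,\qquad M_m=\max_{j\le m}|S_j|,\qquad D_m(\lambda)=\sum_{k=0}^{m-1}e^{ik\lambda}.$$

By (C.1),

$$ES_m^2=\int|D_m|^2dF\le C\int_0^\pi\min(m^2,\lambda^{-2})\,\lambda^{1-2h}d\lambda\le Cm^{2h}.$$

If $M_m'$ is $M_m$ computed from $y_{m+1},\dots,y_{2m}$, then $M_{2m}\le|S_m|+\{M_m^2+(M_m')^2\}^{1/2}$. Hence $\|M_{2m}\|_2\le Cm^h+\sqrt2\,\|M_m\|_2$. Since $h>0.5$, iteration gives $\|M_{2^k}\|_2\le C2^{kh}$. The stationary sequence

$$Z_t=\sup_{m\ge1}m^{-2H}(y_t+\dots+y_{t+m-1})^2$$

therefore satisfies $EZ_1\le4\sum_{k\ge0}2^{-2kH}EM_{2^k}^2<\infty$. By the ergodic theorem, $K_0=\sup_nn^{-1}\sum_{t=1}^nZ_t$ is almost surely finite.

The rest of the argument is deterministic. Write $D_m(\lambda)\sum_{t=1}^ny_te^{it\lambda}=\sum_sv_se^{is\lambda}$. Each of $v_1,\dots,v_{n+m-1}$ is a sum of at most $r=\min(m,n)$ consecutive observations, and the other $v_s$ vanish. Of these sums, $m$ begin at $y_1$ and one begins at each of $y_2,\dots,y_n$. Since $r(m+n)\le2mn$ and $2H>1$,

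$$\sum_sv_s^2\le r^{2H}\Big(mZ_1+\sum_{t=2}^nZ_t\Big)\le r^{2H}(m+n)K_0\le2K_0\,n\,m^{2H}.$$

Parseval's identity now gives $\int|D_m|^2dF_n\le2K_0m^{2H}$. For $m\le n$ its discrete version gives

$$\int|D_m|^2d\widetilde F_n\le\frac2n\sum_{s=1}^n(v_s+v_{s+n})^2\le8K_0m^{2H},$$

while for $m>n$ we have $\widetilde F_n([0,\pi/m])=0$. Because $|D_m|\ge2m/\pi$ on $[0,\pi/m]$, it follows that

$$(F_n+\widetilde F_n)([0,\pi/m])\le CK_0m^{2H-2}=CK_0m^{-\kappa}$$

for all $m$ and $n$. Take $m=\lfloor\pi/x\rfloor$. ∎

### A.4 Proof of Proposition 1

We work on the event where Lemma 2 holds and Lemma 3 holds for every admissible rational $\kappa$.

*Reduction.* Let $\eta_n\to\eta$. Then $\pi\ell_n(\eta_n)$ is the integral of the step function equal to $\log f_{\eta_n}(\lambda_j)$ on $(\lambda_{j-1},\lambda_j]$, $1\le j\le\lfloor n/2\rfloor$, and zero elsewhere. These functions converge to $\log f_\eta$ on $(0,\pi)$ and are dominated by $C(1+|\log\lambda|)$. By (1), $\ell_n(\eta_n)\to0$.

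For fixed $\eta$, the ratios of successive determinants $\det\Sigma_\eta$ are the one-step prediction variances of the model from a finite past. By Kolmogorov's formula (Brockwell and Davis, 1991, Theorem 5.8.1) they decrease to $\exp\{\pi^{-1}\int_0^\pi\log f_\eta\,d\lambda\}=1$. Hence $(\det\Sigma_\eta)^{1/n}\to1$.

In view of Lemma 1, it therefore suffices to prove (a) for $G_n^{(1)}$ and $V_n$, and (b) for $G_n^{(1)}$ and $G_n^{(5)}$.

*Part (a).* Let $\chi:[0,\pi]\to[0,1]$ be continuous and vanish near zero. The supremum of $\int\chi f_\eta^{-1}dF$ over such $\chi$ is $G(\eta)$, so it is enough to obtain this integral as a lower bound. Since $\chi/f_{\eta_n}\to\chi/f_\eta$ uniformly, Lemma 2 gives

$$G_n^{(1)}(\eta_n)\ge\int\frac{\chi}{f_{\eta_n}}\,d\widetilde F_n\to\int\frac{\chi}{f_\eta}\,dF.$$

For $V_n$, completing the square shows that, for every $a\in\mathbb R^n$,

$$nV_n(\eta_n)\ge2a^\top Y-a^\top\Sigma_{\eta_n}a.\tag{A.1}$$

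Fix a real cosine polynomial $u$, write $p=\omega^2u=\sum_{|k|\le N}p_ke^{ik\lambda}$, and take $a_t=\sum_{s=1}^np_{t-s}y_s$. Then $n^{-1}a^\top Y=\int p\,dF_n$. Also, uniformly in $\lambda$,

$$\sum_{t=1}^na_te^{it\lambda}=p(\lambda)\sum_{t=1}^ny_te^{it\lambda}+o(n^{1/2}),$$

because the two polynomials differ by at most $2N$ terms, each of order $\max_{t\le n}|y_t|$. As $\sup_\eta\int f_\eta\,d\lambda<\infty$, the triangle inequality in $L^2(f_{\eta_n}d\lambda/2\pi)$ gives

$$\big(n^{-1}a^\top\Sigma_{\eta_n}a\big)^{1/2}=\Big(\int p^2f_{\eta_n}\,dF_n\Big)^{1/2}+o(1).$$

The functions $p^2f_{\eta_n}$ are bounded by $C\lambda^3$ and converge uniformly away from zero. They therefore converge uniformly on $[0,\pi]$ to the continuous function $p^2f_\eta$. By (A.1) and Lemma 2,

$$\liminf_nV_n(\eta_n)\ge\int(2\omega^2u-\omega^4f_\eta u^2)\,dF.$$

Now let $u$ tend uniformly to the continuous function $\chi/(\omega^2f_\eta)$. Since $\omega^4f_\eta$ is bounded, the right side tends to $\int(2\chi-\chi^2)f_\eta^{-1}dF\ge\int\chi f_\eta^{-1}dF$.

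*Part (b).* Since $-2d<\min(1,1-2d_0)$, there is an admissible rational $\kappa$ with $\kappa+2d>0$. Let $\rho_n$ denote either $F_n$ or $\widetilde F_n$; neither has mass at zero. We have $1/f_\eta\le C\lambda^{2d}$. Applying Lemma 3 on the intervals $(2^{-k-1}x,2^{-k}x]$ gives

$$\sup_n\int_{(0,x]}\frac{d\rho_n}{f_\eta}\le CK\sum_{k\ge0}(2^{-k}x)^{\kappa+2d}\le CKx^{\kappa+2d}.$$

The integral over $(x,\pi]$ converges to $\int_{(x,\pi]}f_\eta^{-1}dF\le G(\eta)$, by Lemma 2 and the fact that $F$ has no atom at $x$. Let $x\to0$. ∎

### A.5 Proof of Theorem 1

Fix a realisation for which Proposition 1 holds, and suppose that $\widehat\eta^{(i)}\to\eta$ along a subsequence. Along that subsequence,

$$G(\eta)\le\liminf G_n^{(i)}(\widehat\eta^{(i)})\le\limsup G_n^{(i)}(\eta_1)\le G(\eta_1).$$

Hence $\eta=\eta_1$ by (C.3). Since $\mathbb E_\delta$ is compact, the whole sequence converges to $\eta_1$. ∎

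## B Verification of the Counterexample

This appendix proves Theorem 2. Throughout, $n$ is odd.

*The pseudo-true value.* For $\theta_0\in(-1,0)$, the function $G(d)=\int\omega^{2d}dF$ is finite with $G''>0$ when $d>-1/6$, and infinite otherwise. Moreover,

$$G'(0)=\frac2\pi\int_0^\pi|1+\theta_0e^{i\lambda}|^2\,\omega^{-2/3}\log\omega\,d\lambda.$$

The integral $\int_0^\pi\omega^s\log\omega\,d\lambda=\int_0^\pi(\omega^s-1)\log\omega\,d\lambda$ has the sign of $s$. The displayed expression is thus negative at $\theta_0=0$ and positive at $\theta_0=-1$. Choose $\theta_0$ to make it zero, so that $d_1=0$.

We have $\gamma(k)\sim ck^{-1/3}$ with $c>0$ (Brockwell and Davis, 1991, Section 13.2), and so $n^{1/3}E\bar y^2\to v>0$. The partial sums of $\log\omega=-\sum_{k\ge1}\cos(k\lambda)/k$ are $O(1+|\log\lambda|)$. Termwise integration therefore turns $G'(0)=0$ into

$$\sum_{k\ge1}\gamma(k)/k=0.\tag{B.1}$$

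Any $m$ consecutive values of $\gamma^2$ sum to at most $Cm^{1/3}$. By Gaussianity and the Cauchy–Schwarz inequality, uniformly in $k$,

$$\operatorname{Var}\sum_{t=1}^my_ty_{t+k}=\sum_{s,t=1}^m\{\gamma(s-t)^2+\gamma(s-t+k)\gamma(s-t-k)\}\le Cm^{4/3}.\tag{B.2}$$

*Linearisation.* Both $G_n^{(1)}$ and $G_n^{(4)}$ extend analytically to the complex disc $|d|<1/12$. There $|\omega^{2d}|$ and $|(1-e^{i\lambda})^d|^2$ are at most $C\omega^{-1/6}$. Hence $|G_n^{(1)}(d)|\le CG_n^{(1)}(-1/12)$ and, by Parseval's identity, $|G_n^{(4)}(d)|\le CG_n^{(5)}(-1/12)$.

By Proposition 1, almost surely both sequences are bounded on the disc and converge to $G$ at its real points. Vitali's theorem gives locally uniform convergence of the functions and of their derivatives. Let $s_n^{(i)}$ be the derivative of $G_n^{(i)}$ at zero. Theorem 1 and the mean value theorem now give, almost surely,

$$\widehat d^{(i)}=-s_n^{(i)}/\{b+o(1)\},\qquad i=1,4.\tag{B.3}$$

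*The CSS score.* Differentiation gives $s_n^{(4)}=-2\sum_{k=1}^{n-1}c_n(k)/k$, with $c_n(k)$ as in A.2. By (B.1),

$$Es_n^{(4)}=2\sum_{k\ge n}\frac{\gamma(k)}k+\frac2n\sum_{k=1}^{n-1}\gamma(k)=O(n^{-1/3}).$$

For $1\le k<n$,

$$2n\{c_n(0)-c_n(k)\}=\sum_{t=1}^{n-k}(y_{t+k}-y_t)^2+\sum_{t=1}^ky_t^2+\sum_{t=n-k+1}^ny_t^2.$$

By Gaussianity and Parseval's identity, the first sum has variance at most

$$Cn\int_0^\pi\min(1,k\lambda)^4\lambda^{-4/3}d\lambda\le Cnk^{1/3}.$$

The other two sums obey the same bound by (B.2). Thus $c_n(0)-c_n(k)$ has standard deviation at most $Cn^{-1/2}k^{1/6}$, and these bounds, weighted by $1/k$, sum to $O(n^{-1/3})$. Also $\sum_{k<n}1/k=\log n+O(1)$, and $c_n(0)-\gamma(0)=O_p(n^{-1/3})$ by (B.2). Therefore

$$s_n^{(4)}=-2\{c_n(0)-\gamma(0)\}\log n+O_p(n^{-1/3}).\tag{B.4}$$

*The FML score.* We have $s_n^{(1)}=\sum_{|k|<n}w_{|k|}c_n(|k|)$, where

$$w_k=\frac2n\sum_{j=1}^{n-1}\cos(k\lambda_j)\log\omega(\lambda_j).$$

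Since $\prod_{j=1}^{n-1}\omega(\lambda_j)=n$, we have $w_0=2n^{-1}\log n$. For $1\le k<n$, Gauss's formula for the digamma function $\Psi$ (Olver et al., 2010, equation 5.4.19) reads

$$\Psi(k/n)=\Psi(1)-\log n-\tfrac\pi2\cot(\pi k/n)+\tfrac n2w_k.$$

Add the formulae for $k$ and $n-k$, and use the boundedness of $\Psi(x)+1/x$ on $(0,1]$. This gives $w_k=2n^{-1}\log n-1/k+O\{1/(n-k)\}$ uniformly in $k$. As $\sum_{|k|<n}c_n(|k|)=n\bar y^2$, it follows from (B.2) that

$$E\big|s_n^{(1)}-s_n^{(4)}-2\bar y^2\log n\big|\le C\sum_{k=1}^{n-1}\frac{E|c_n(k)|}{n-k}\le\frac Cn\sum_{k=1}^{n-1}\{k^{-1/3}+(n-k)^{-1/3}\}=O(n^{-1/3}).$$

Together with (B.3) and (B.4) this proves (2). The $\chi_1^2$ limit follows because $\bar y$ is Gaussian.

*No common limit law.* Put $U_n'=U_n-n^{1/3}\bar y^2$. Let $\Gamma$ be the covariance matrix of $Y$, let $\Pi$ be the orthogonal projection onto the constant vectors, and let $P$ be the complementary projection. In terms of the Frobenius norm,

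$$\operatorname{Var}U_n-\operatorname{Var}U_n'=2n^{-4/3}\big(\|\Gamma\|^2-\|P\Gamma P\|^2\big)\ge2n^{-4/3}\|\Pi\Gamma\Pi\|^2\to2v^2>0.\tag{B.5}$$

Both sequences have bounded means and variances. They also have bounded fourth moments, since the fourth central moment of a Gaussian quadratic form is at most $15$ times its squared variance.

Suppose that centrings $m_n,m_n'$ giving a common limit law existed. By (2), deterministic translates of $U_n$ and $U_n'$ would converge to the same law. Tightness would force the translations to be bounded. Uniform integrability would then make both variances converge to the variance of that law, contradicting (B.5). ∎
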